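\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{uw}[tw]{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Disjointness of von Neumann flows from their inverses]{Disjointness of von Neumann flows from their inverses and rescalings over all irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

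\begin{abstract}
We give a disjointness criterion based on the way approximate return times vary along orbits. It shows that over every irrational rotation, every von Neumann flow is disjoint from its inverse. More generally, this holds for a roof of bounded variation whenever its sum of jumps cannot be cancelled by its singular continuous part, and this threshold is sharp for every rotation. Under the same assumption all real rescalings of the flow are pairwise disjoint. These disjointness results extend to almost every interval exchange transformation, but not to every uniquely ergodic one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A measure-preserving flow $\cT=(T_t)_{t\in\R}$ is called \emph{reversible} when some measure-preserving involution conjugates $T_t$ to $T_{-t}$ for all $t$. The inverse flow is the member $s=-1$ of the family of \emph{rescalings}
\[\cT\circ s=(T_{st})_{t\in\R},\qquad s\neq0.\]
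A strong way for two flows to differ is to be \emph{disjoint} \cite{Fu}, which means that the product measure is their only joining.

We study these notions for \emph{von Neumann flows}. These are the special flows $T^f$ over an irrational rotation $Tx=x+\alpha$ whose roof $f$ is piecewise absolutely continuous with sum of jumps $S(f)\neq0$. Let $q_n$ be the denominators of $\alpha$. Developing an idea of Ryzhikov \cite{Ry}, Fr\k{a}czek, Ku\l aga and Lema\'nczyk proved that $T^f$ is not isomorphic to its inverse if the sequence $q_n\|q_n\alpha\|$ has arbitrarily small positive limit points \cite[Theorem~4.6]{FKL}. This condition holds for almost every $\alpha$. It fails when the partial quotients are bounded and when they tend to infinity, and the second case was left open even for the roof $\{x\}+c$.

Berk and Fr\k{a}czek \cite{BF} obtained non-isomorphism over almost every interval exchange transformation (IET), for roofs absolutely continuous on the exchanged intervals. Berk, Fr\k{a}czek and de la Rue \cite{BFR} then showed that criteria of this kind yield disjointness of weakly mixing flows.

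For the other rescalings, the absence of self-similarities was established in \cite{FL09}. Berk and Kanigowski \cite{BK} proved spectral disjointness of positive rational rescalings over almost every IET, for piecewise linear roofs of constant non-zero slope. Strengthening \cite{KS}, Dong and Kanigowski \cite{DK} proved that two von Neumann flows with a single jump, and $C^1$ elsewhere, are disjoint if the jumps have different absolute values. Their result holds for all rotations and covers $|s|\neq1$ for such roofs, but it says nothing about $s=-1$.

We remove every assumption on $\alpha$ and allow roofs of bounded variation. For such a roof let $S(f)=\sum_\beta(f(\beta-)-f(\beta+))$. Let $V^+(f)$ and $V^-(f)$ be the positive and the negative variation of the singular continuous part of $f$, and put
\begin{equation}\label{eq:Sigma}
\Sigma(f)=\big[\,S(f)-V^+(f),\;S(f)+V^-(f)\,\big].
\end{equation}
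For a von Neumann flow this interval is the single point $S(f)\neq0$. Our main result, Theorem~\ref{tw:main}, is the following.

\begin{quote}
\emph{For every irrational $\alpha$ and every roof $f$ of bounded variation with $0\notin\Sigma(f)$, the flows $T^f\circ s$, $s\neq0$, are pairwise disjoint. In particular, $T^f$ is disjoint from its inverse.}
\end{quote}

In Section~\ref{sec:crit} we prove the criterion used for $s=-1$. The argument of \cite{FKL} needs two sequences of times along which the centred Birkhoff sums of $f$ stay bounded. Ours needs only one, and the second sequence is arbitrary. This freedom is what removes the arithmetic condition.

In Section~\ref{sec:rot} we deduce that two special flows over the same rotation are disjoint if their roofs have the same integral and $\Sigma(f)\cap\Sigma(g)=\emptyset$ (Theorem~\ref{tw:two}). Thus joinings detect the sum of jumps together with its sign. We also show that for every $\alpha$ the condition $0\notin\Sigma(f)$ is the best possible one in terms of $S(f)$ and $V^\pm(f)$: each triple violating it is realized by a reversible flow (Proposition~\ref{pr:sharp}).

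Section~\ref{sec:resc} treats the remaining values of $s$. For unbounded partial quotients we compare the rates at which the periods of nearly closed orbits drift. For bounded partial quotients we use shearing of nearby orbits, a method which goes back to Ratner \cite{Ra} and was applied to special flows in \cite{FL06,KLU,DK}.

In Section~\ref{sec:iet} we obtain the main result for almost every IET. We also show that it cannot hold for all ergodic IETs, by exhibiting a reversible flow with $S(f)\neq0$ over the Arnoux--Yoccoz transformation.

\section{Special flows}\label{sec:special}
Let $\lambda$ be Lebesgue measure on the circle $\T=[0,1)$, and let $\|x\|$ be the distance from $x$ to $\Z$. Throughout, $T$ is an irrational rotation or, more generally, an IET ergodic for $\lambda$. A \emph{roof} is a right-continuous function $f:\T\to\R$ of bounded variation with $\inf f>0$. We write $\bar f=\int f\,d\lambda$, and $f^{(j)}$, $j\in\Z$, for the cocycle of Birkhoff sums.

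Let $Df$ be the signed measure on $\T$ with $Df((x,y])=f(y)-f(x)$. It has total mass $0$ and norm $\Var f$. We decompose it as
\begin{equation}\label{eq:dec}
Df=f'\lambda+\nu^a+\nu^+-\nu^-,
\end{equation}
where $\nu^a$ is purely atomic, and $\nu^\pm$ are positive, singular continuous and mutually singular. Then $S(f)=-\nu^a(\T)$ and $V^\pm(f)=\nu^\pm(\T)$. With $c(f)=\int f'\,d\lambda$, the definition \eqref{eq:Sigma} becomes
\begin{equation}\label{eq:Sigma2}
\Sigma(f)=[\,c(f)-V^-(f),\;c(f)+V^+(f)\,].
\end{equation}

We use the following continuous model of the special flow. Remove from $\T$ the orbits of $0$ and of the discontinuities of $T$ and $f$. The remaining co-countable set $B$ is a Polish space on which $T$ is a homeomorphism and $f$ is continuous. Let $X^f$ be the quotient of $B\times\R$ by the map $T_{-f}(x,r)=(Tx,r-f(x))$. It is homeomorphic to the mapping torus of $T|_B$, hence Polish, and the flow
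\[T^f_t[x,r]=[x,r+t]\]
is continuous. Each $z\in X^f$ has a unique representative with $0\le r<f(x)$. We call $\pi z=x$ its \emph{base point} and $r$ its \emph{height}. The flow preserves the probability measure $\mu^f=\bar f^{-1}dx\,dr$ and is ergodic.

\begin{uw}\label{uw:test}
A \emph{test function} is a smooth real function $F$ on $\T\times\R$ whose support is a compact subset of the interior of $\{0\le r<f(x)\}$. It defines a bounded continuous function on $X^f$ by
\[F[x,r]=\sum_{j\in\Z}F\big(T^jx,\,r-f^{(j)}(x)\big).\]
Such functions are dense in $L^2(\mu^f)$. At most one term of the sum is non-zero. So when two such sums are compared term by term, at most two indices $j$ contribute.
\end{uw}

\begin{uw}\label{uw:resc}
For $s>0$ the flow $T^f\circ s$ is isomorphic to $T^{f/s}$. If $Tx=x+\alpha$, let $\check f$ be the right-continuous version of $x\mapsto f(-x-\alpha)$. The map $(x,r)\mapsto(-x,-r)$ conjugates $T_{-f}$ to $(T_{-\check f})^{-1}$ almost everywhere. Hence the inverse of $T^f$ is isomorphic to $T^{\check f}$. Note that $\Sigma(\check f)=-\Sigma(f)$.
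\end{uw}

\begin{uw}\label{uw:inv}
Suppose that $(N_n)$ is bounded in $L^\infty(\lambda)$ and $\|N_n\circ T-N_n\|_1\to0$. By ergodicity all its weak$^*$ limit points are constant. Therefore, for every $\varphi\in L^1(\lambda)$,
\[\int N_n\varphi\,d\lambda-\int N_n\,d\lambda\int\varphi\,d\lambda\to0.\]
\end{uw}

\section{Joinings and return times}\label{sec:crit}
Let $\cT=(T_t)$ and $\cR=(R_t)$ be continuous flows on Polish spaces $X$ and $Y$, with ergodic invariant probability measures $\mu$ and $\nu$. We write $d$ for compatible metrics. Almost all ergodic components of a joining are joinings. So if the flows are not disjoint, they have an ergodic joining $\rho\neq\mu\otimes\nu$. The first lemma is standard.

\begin{lm}\label{lm:sep}
Assume that one of the flows is weakly mixing and that $\rho\neq\mu\otimes\nu$ is a joining. If $(T_a\times R_b)_*\rho=\rho$, then $a=b$.
\end{lm}
\begin{proof}
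Say $\cT$ is weakly mixing. If $a\ne b$, then $\rho$ is a joining of the ergodic automorphism $T_{a-b}$ with the identity, so it is the product measure.
\end{proof}

A \emph{return sequence} for $\cT$ consists of numbers $p_n\in\R$ and uniformly bounded measurable functions $u_n:X\to\R$ such that
\[d\big(T_{p_n+u_n(x)}x,\,x\big)\to0\quad\text{in measure}.\]
The criteria of \cite{LW,FKL,BFR} compare limit distributions of such functions. We observe that a non-product ergodic joining matches the functions themselves, and hence also their translates by arbitrary times.

\begin{pr}\label{pr:crit}
Assume that one of the flows $\cT$, $\cR$ is weakly mixing and that they are not disjoint. Let $(p_n,u_n)$ and $(p_n,v_n)$ be return sequences for $\cT$ and $\cR$. Then for every real sequence $(t_n)$ and every Lipschitz function $\chi:\R\to\R$,
\[\int\chi(u_n\circ T_{t_n}-u_n)\,d\mu-\int\chi(v_n\circ R_{t_n}-v_n)\,d\nu\to0.\]
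\end{pr}
\begin{proof}
Let $\rho\neq\mu\otimes\nu$ be an ergodic joining. Since $\rho$ is invariant and $u_n,v_n$ are uniformly bounded, it suffices to show that $u_n(x)-v_n(y)\to0$ in measure $\rho$.

Suppose that, along a subsequence, $|u_n(x)-v_n(y)|\ge\vep$ on a set of measure at least $\vep$. Choose a compact set $K$ of $\rho$-generic points with $\rho(K)>1-\vep/4$. For large $n$ in the subsequence we can find $z_n=(x_n,y_n)\in K$ such that
\[z_n'=(T_{p_n}x_n,R_{p_n}y_n)\in K,\qquad |u_n(x_n)-v_n(y_n)|\ge\vep,\]
and the distance from $z_n$ to $(T_{u_n(x_n)}\times R_{v_n(y_n)})z_n'$ tends to zero.

We may assume that $z_n\to z$, $z'_n\to z'$, $u_n(x_n)\to a$ and $v_n(y_n)\to b$. Then $z=(T_a\times R_b)z'$. Both $z$ and $z'$ are generic for $\rho$, so $(T_a\times R_b)_*\rho=\rho$. As $|a-b|\geq\vep$, this contradicts Lemma~\ref{lm:sep}.
\end{proof}

\section{Non-reversibility over all irrational rotations}\label{sec:rot}
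In this section $Tx=x+\alpha$, where $\alpha$ is any irrational number, and $(q_n)$ lists those denominators of $\alpha$ for which
\[\delta_n:=\|q_n\alpha\|=\{q_n\alpha\}.\]
For a roof $f$ put $u_n=f^{(q_n)}\circ\pi-q_n\bar f$. The Denjoy--Koksma inequality gives $|u_n|\le\Var f$. Moreover,
\[T^f_{f^{(q_n)}(x)}[x,r]=[x+\delta_n,r]\to[x,r].\]
Thus $(q_n\bar f,u_n)$ is a return sequence for $T^f$.

Given $\eta>0$, define
\[\chi_\eta(v)=\max(-\eta,\min(v,\eta)),\qquad m_n=\lfloor\eta^2/\delta_n\rfloor,\qquad \Delta_n=f^{(q_n)}\circ T^{m_n}-f^{(q_n)}.\]
The function $\Delta_n$ has mean zero. The truncation $\chi_\eta$ suppresses the rare contribution of the jumps and retains the drift between them.

\begin{lm}\label{lm:drift}
For every $\vep>0$ and all sufficiently small $\eta>0$, each limit point of the sequence $\eta^{-2}\int\chi_\eta(\Delta_n)\,d\lambda$ lies within $\vep$ of $\Sigma(f)$.
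\end{lm}
\begin{proof}
For a signed measure $\nu$ on $\T$ let
\[L_n\nu(x)=\sum_{0\le j<m_n}\nu\big((T^jx,T^jx+\delta_n]\big).\]
By the cocycle identity and Fubini's theorem,
\begin{equation}\label{eq:Ln}
\Delta_n=L_n(Df),\qquad \|L_n\nu\|_1\le m_n\delta_n\|\nu\|\le\eta^2\|\nu\|.
\end{equation}
Write $c=c(f)$. Since $L_n(f'\lambda)(x)=\int_0^{\delta_n}(f')^{(m_n)}(x+y)\,dy$, the mean ergodic theorem gives $L_n(f'\lambda)\to\eta^2c$ in $L^1$.

Split $\nu^a=\nu_1+\nu_2$, where $\nu_1$ has a finite number $k$ of atoms and $\|\nu_2\|<\vep/2$. The set $E_n=\{L_n\nu_1\ne0\}$ has measure at most $k\eta^2$. Assume that $\eta|c|\le1$, so that $\chi_\eta(\eta^2c)=\eta^2c$. The function $\chi_\eta$ is non-decreasing, $1$-Lipschitz and bounded by $\eta$. Hence
\[-L_n\nu^--e_n\le\chi_\eta(\Delta_n)-\eta^2c\le L_n\nu^++e_n,\]
where
\[e_n=|L_n(f'\lambda)-\eta^2c|+|L_n\nu_2|+2\eta\mathbf 1_{E_n}.\]
We have $\limsup\eta^{-2}\int e_n\,d\lambda\le\vep/2+2k\eta$. If also $2k\eta<\vep/2$, the claim follows from \eqref{eq:Ln} and \eqref{eq:Sigma2}.
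\end{proof}

\begin{lm}\label{lm:flow}
For fixed $\eta>0$ and $t_n=m_n\bar f$ we have
\[\int\chi_\eta(u_n\circ T^f_{t_n}-u_n)\,d\mu^f-\int\chi_\eta(\Delta_n)\,d\lambda\to0.\]
\end{lm}
\begin{proof}
Let $g_n=f(\cdot+\delta_n)-f$. Then $\|g_n\|_1\le\delta_n\Var f$ and $\Delta_n=g_n^{(m_n)}$. Let $j_n(z)$ be the number of times the orbit of $z$ crosses the roof up to time $t_n$. Then
\[u_n(T^f_{t_n}z)-u_n(z)=g_n^{(j_n(z))}(\pi z),\]
and $j_n/m_n\to1$ almost everywhere. Where $|j_n-m_n|\le\vep m_n$, the right-hand side differs from $\Delta_n(\pi z)$ by at most
\[\sum_{|j-m_n|\le\vep m_n}|g_n(T^j\pi z)|.\]
The measure $\pi_*\mu^f$ has the bounded density $f/\bar f$, so this sum has integral $O(\vep+\delta_n)$. As $\vep$ is arbitrary, the first integral in the lemma equals $\int\chi_\eta(\Delta_n)f/\bar f\,d\lambda+o(1)$. Finally $\|\Delta_n\circ T-\Delta_n\|_1\le2\|g_n\|_1\to0$, so Remark~\ref{uw:inv} removes the density.
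\end{proof}

For piecewise absolutely continuous roofs the next lemma is contained in \cite{ILM}.

\begin{lm}\label{lm:wm}
If $0\notin\Sigma(f)$, then $T^f$ is weakly mixing.
\end{lm}
\begin{proof}
An eigenvalue $\theta\neq0$ gives a measurable function $\psi$ of modulus one with $\psi\circ T=e^{2\pi i\theta f}\psi$. Then $e^{2\pi i\theta f^{(q_n)}}\to1$ in measure, and so $\dist(\Delta_n,\theta^{-1}\Z)\to0$ in $L^1$. For $v\in\theta^{-1}\Z$ we have $|\chi_\eta(v)|\le\eta|\theta v|$. By \eqref{eq:Ln},
\[\limsup_{n\to\infty}\eta^{-2}\int|\chi_\eta(\Delta_n)|\,d\lambda\le\eta|\theta|\Var f.\]
Letting $\eta\to0$ and using Lemma~\ref{lm:drift}, we get $0\in\Sigma(f)$.
\end{proof}

\begin{tw}\label{tw:two}
Let $T$ be any irrational rotation. If $f$ and $g$ are roofs with $\bar f=\bar g$ and $\Sigma(f)\cap\Sigma(g)=\emptyset$, then $T^f$ and $T^g$ are disjoint. In particular, if $0\notin\Sigma(f)$, then $T^f$ is disjoint from its inverse.
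\end{tw}
\begin{proof}
One of the two intervals misses $0$, so one of the flows is weakly mixing. Both flows have return sequences with the same times $q_n\bar f$. Suppose they are not disjoint, and apply Proposition~\ref{pr:crit} with $\chi=\chi_\eta$ and $t_n=m_n\bar f$. By Lemma~\ref{lm:flow}, the sequences in Lemma~\ref{lm:drift} formed for $f$ and for $g$ have the same limit points, for every $\eta$. Hence the compact intervals $\Sigma(f)$ and $\Sigma(g)$ are at distance zero, a contradiction.

For the last assertion take $g=\check f$ and use Remark~\ref{uw:resc}.
\end{proof}

\subsection{Sharpness of the assumption}
Voln\'y \cite{Vo} constructed, over any irrational rotation, a coboundary of bounded variation with a single jump and zero derivative almost everywhere. The measure $\sigma_0$ below gives an example of this kind; we include its construction for completeness.

\begin{pr}\label{pr:sharp}
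Let $\alpha$ be irrational, $S\in\R$, $V^\pm\ge0$ and $\kappa\in[S-V^+,S+V^-]$. For every large constant $C$ there is a roof $f$ with $S(f)=S$ and $V^\pm(f)=V^\pm$ which is cohomologous to $\kappa\{x\}+C$. In particular, if $0\in[S-V^+,S+V^-]$, then some roof with these parameters gives a reversible flow.
\end{pr}
\begin{proof}
Let $\mathcal C$ be the space of signed measures $\omega$ on $\T$ of total mass zero such that
\[\sum_{j\neq0}\frac{|\widehat\omega(j)|^2}{j^2\|j\alpha\|^2}<\infty.\]
It is invariant under translations, and the zero mean primitive of any $\omega\in\mathcal C$ is a coboundary with an $L^2$ transfer function. Let $\mathsf d$ be the Dirac mass at $0$. We first find singular continuous probability measures $\sigma_0,\sigma_1$ with $\sigma_0-\mathsf d\in\mathcal C$ and $\sigma_1-\lambda\in\mathcal C$.

Put $v_n(j)=\|jq_n\alpha\|/(|j|\,\|j\alpha\|)$ for $j\neq0$. These numbers are comparable to the moduli of the Fourier coefficients of the $q_n$-th Birkhoff sum of $\{x\}-\frac12$. By the Denjoy--Koksma inequality, $(v_n)$ is bounded in $\ell^2$. It tends to zero coordinatewise, hence weakly. Choose $(n_k)_{k\geq1}$ so that
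\[\delta_{n_1}<\tfrac13,\qquad\delta_{n_{k+1}}<\tfrac13\delta_{n_k},\qquad\langle v_{n_i},v_{n_k}\rangle\le2^{-k}\quad(i<k).\]
Then $\sum_k v_{n_k}/(k+1)\in\ell^2$. Let $\sigma_0$ be the law of $\sum_k\epsilon_k\delta_{n_k}$, where the $\epsilon_k\in\{0,1\}$ are independent and $\epsilon_k=1$ with probability $1/(k+1)$. This measure lives on a Cantor set of measure zero. It has no atoms, because the sum determines $(\epsilon_k)$ and $\prod_k k/(k+1)=0$. Since
\[|\widehat\sigma_0(j)-1|\le2\pi\sum_k\frac{\|jq_{n_k}\alpha\|}{k+1},\]
we have $\sigma_0-\mathsf d\in\mathcal C$.

For $\sigma_1$ take a Riesz product $\prod_k(1+\cos2\pi l_kx)$ with $l_{k+1}\ge3l_k$. It is singular and continuous \cite[Chapter~V, \S7]{Zy}. Its non-zero frequencies are $\pm(l_k+j)$, where $j$ runs over a finite set $F_k$ determined by $l_1,\dots,l_{k-1}$. Fix a closed arc of positive length disjoint from $-F_k\alpha$. Choose $l_k$ with $l_k\alpha$ in this arc, and so large that
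\[\sum_{j\in F_k}(l_k+j)^{-2}\|(l_k+j)\alpha\|^{-2}<2^{-k}.\]
Then $\sigma_1-\lambda\in\mathcal C$.

Now let $c=S-V^++V^-$ and write $\kappa=c+\theta^+V^+-\theta^-V^-$ with $\theta^\pm\in[0,1]$. Put
\[\omega^\pm=\theta^\pm(\sigma_1-\lambda)+(1-\theta^\pm)(\sigma_0-\mathsf d)\in\mathcal C.\]
By Fubini's theorem, almost every translate of a singular measure is singular to a given finite measure. So after translating $\omega^-$ we may assume that the singular continuous parts of $\omega^+$ and $\omega^-$ are mutually singular. Define $f$, up to an additive constant, by
\[Df=\kappa(\lambda-\mathsf d)+V^+\omega^+-V^-\omega^-.\]
Then $V^\pm(f)=V^\pm$ and $c(f)=c$, so $S(f)=S$. With the right additive constant, $f$ is cohomologous to $\kappa\{x\}+C$. For $\kappa=0$ the flow $T^f$ is isomorphic to a linear flow on the torus, which is reversible.
\end{proof}

\section{Disjointness of rescalings}\label{sec:resc}
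We begin with a lemma which serves both for unbounded and for bounded partial quotients.

\begin{lm}\label{lm:profile}
Let $N_{n,t}:\T\to\Z\cap[0,C]$, $0\le t<L$, be Borel functions, non-decreasing in $t$. Assume that for each $t$
\[\int N_{n,t}\,d\lambda\to t,\qquad\|N_{n,t}\circ T-N_{n,t}\|_1\to0,\qquad\int N_{n,t}\,dDf\to\Phi(t).\]
Then $\Phi$ has bounded variation and
\[Lc(f)-CV^-(f)\le\int_0^L\Phi'(t)\,dt\le Lc(f)+CV^+(f).\]
\end{lm}
\begin{proof}
In \eqref{eq:dec} split $\nu^a=\nu_1+\nu_2$, where $\nu_1$ has finitely many atoms and $\|\nu_2\|<\vep$. For any signed measure $\nu$, the function $t\mapsto\int N_{n,t}\,d\nu$ has supremum norm and variation at most $C\|\nu\|$. By Helly's theorem we may assume that the contribution of each of the five parts of $Df$ converges pointwise.

By Remark~\ref{uw:inv}, the limit for $f'\lambda$ is $c(f)t$. The limit for $\nu_1$ is a finite linear combination of monotone integer-valued functions, so its derivative vanishes almost everywhere. The limit for $\nu_2$ has variation at most $C\vep$. The limits for $\nu^\pm$ are non-decreasing with values in $[0,CV^\pm(f)]$, so the integrals of their derivatives lie in the same intervals. It remains to let $\vep\to0$.
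\end{proof}

\subsection{Rigid towers}
We say that $T$ \emph{has rigid towers} if there are arcs $J_n=[x_n,x_n+\ell_n)$ and integers $q_n\to\infty$ with the following properties:
\begin{itemize}
\item the sets $T^jJ_n$, $0\le j<q_n$, are disjoint arcs on each of which $T$ is a translation;
\item $q_n\ell_n\to1$;
\item $T^{q_n}x=x+\vep_n\ell_n$ on $J_n$, where $0\neq\vep_n\to0$.
\end{itemize}
A rotation with unbounded partial quotients $a_k$ has rigid towers. Indeed, in continued fraction notation, take arcs of length $\|q_{k-1}\alpha\|$ and heights $q_k$ along a subsequence with $a_{k+1}\to\infty$.

Fix such towers and a roof $f$. For $0\le\xi<1$ let $N_{n,\xi}$ be the indicator of $\bigcup_{0\le j<q_n}T^j(x_n,x_n+\xi\ell_n]$, and put
\[P_n(\xi)=f^{(q_n)}(x_n+\xi\ell_n),\qquad p_n=P_n(0),\qquad W_n(\xi)=\int N_{n,\xi}\,d|Df|.\]
Then $p_n\to\infty$ and $P_n(\xi)-p_n=\int N_{n,\xi}\,dDf$. By Helly's theorem we may assume that $P_n-p_n\to\Phi$ and $W_n\to W$ pointwise. Lemma~\ref{lm:profile} with $L=C=1$ gives
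\begin{equation}\label{eq:mean}
\int_0^1\Phi'(\xi)\,d\xi\in\Sigma(f).
\end{equation}
Call $\xi\in(0,1)$ \emph{regular} if $W$ is continuous at $\xi$. If $\xi_n$ tends to a regular point $\xi$, then by monotonicity $W_n(\xi_n)\to W(\xi)$, and hence $P_n(\xi_n)-p_n\to\Phi(\xi)$.

The points $[x_n+\xi\ell_n,\tau]$ with $0\le\xi<1$ and $0\le\tau<P_n(\xi)$ form a tower in $X^f$ whose measure tends to $1$. We call $(\xi,\tau)$ their coordinates and $\xi$ the \emph{horizontal coordinate}. The distribution of $\xi$ tends to the uniform one. An orbit passes through the tower in time $p_n+O(1)$, and then its horizontal coordinate changes by $\vep_n$, provided it remains in $[0,1)$.

For a test function $F$ and $x=x_n+\xi\ell_n$ put
\[F_{n,\xi}(\phi)=\sum_{0\le j<q_n}F\big(T^jx,\,\phi P_n(\xi)-f^{(j)}(x)\big),\qquad0\le\phi\le1.\]
This function vanishes near $0$ and $1$, so it extends to a smooth $1$-periodic function. By Remark~\ref{uw:test},
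\begin{equation}\label{eq:lip}
|F_{n,\xi}(\phi)-F_{n,\xi'}(\phi')|\le C_F\big(\ell_n+|W_n(\xi)-W_n(\xi')|+p_n\|\phi-\phi'\|\big).
\end{equation}

Suppose that $z_n$ has coordinates $(\xi_n,\tau_n)$ and that $\xi_n$ tends to a regular point. Then for each fixed $M$,
\begin{equation}\label{eq:per}
\sup_{|t|\le Mp_n}\Big|F(T^f_tz_n)-F_{n,\xi_n}\Big(\frac{\tau_n+t}{P_n(\xi_n)}\Big)\Big|\to0.
\end{equation}
Indeed, in this time the orbit makes boundedly many passages through the tower. On each of them $W_n$ equals $W_n(\xi_n)+o(1)$, so each lasts $P_n(\xi_n)+o(1)$. The phase $\tau/P_n(\xi)$ of $T^f_tz_n$ is therefore $(\tau_n+t)/P_n(\xi_n)+o(1/p_n)$ modulo $1$, and \eqref{eq:lip} applies.

\begin{pr}\label{pr:towers}
If $T$ has rigid towers and $0\notin\Sigma(f)$, then $T^f$ is disjoint from $T^f\circ s$ for every $s\neq0,1$.
\end{pr}
\begin{proof}
Replacing $s$ by $1/s$ if necessary, assume that $|s|\ge1$. Suppose that $\rho$ is a non-product ergodic joining. We will show that two nearly periodic orbits would then have to resonate for too many different ratios of their periods.

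\emph{Step 1: test functions.} Choose test functions $F,H$ with $\int F\otimes H\,d\rho\ne\int F\int H$. The function $t\mapsto\int F\otimes(H\circ T^f_t)\,d\rho$ has Ces\`aro mean $\int F\int H$, so its derivative is non-zero at some $t_0$. Put $G=\partial H/\partial r$, replace $\rho$ by $(\mathrm{Id}\times T^f_{t_0})_*\rho$ and multiply $F,H$ by constants. We obtain
\[|F|,|G|\le1,\qquad c:=\int F\otimes G\,d\rho>0.\]
We have $G_{n,\xi}=H_{n,\xi}'/P_n(\xi)$ and $|G_{n,\xi}'|=O(p_n)$. By Parseval's identity there is $Q>1$ such that, for large $n$ and all $\xi$,
\begin{equation}\label{eq:tail}
\sum_{j\notin\cJ_n}|\widehat G_{n,\xi}(j)|^2\le\frac{c^2}{16},\qquad\text{where }\ \cJ_n=\{j\in\Z:p_n/Q\le|j|\le Qp_n\}.
\end{equation}
Fix an integer $N>32/c^2$.

\emph{Step 2: choice of orbits.} Along a subsequence, the joint distribution under $\rho$ of the two horizontal coordinates tends to a measure $m$ on $[0,1]^2$ with Lebesgue marginals. By \eqref{eq:mean},
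\[\int\big(\Phi'(\xi)-s\Phi'(\zeta)\big)\,dm(\xi,\zeta)=(1-s)\int_0^1\Phi'\neq0.\]
So the support of $m$ contains a pair $(\xi,\zeta)$ of regular points for which the function
\[w(h)=\Phi(\xi+h)-\Phi(\zeta+sh)\]
has a non-zero derivative at $0$. Hence we can choose small numbers $h_1,\dots,h_N$, and then $\gamma>0$, such that all $\xi+h_i$ and $\zeta+sh_i$ are regular and
\begin{gather}
C_G|W(\zeta+sh_i)-W(\zeta)|\le c/4,\label{eq:h1}\\
2\gamma Q\le|s|\,|w(h_i)-w(h_{i'})|\le1/(4Q)\qquad(i\ne i').\label{eq:h2}
\end{gather}
Fix an integer $M\ge\sqrt N/\gamma$ and put $t_{n,i}=h_ip_n/\vep_n$.

Consider the set of $z\in X^f\times X^f$ such that, for each $i$, the average of $F\otimes G$ along the orbit of $z$ over $[t_{n,i},t_{n,i}+Mp_n]$ exceeds $7c/8$. By the ergodic theorem and the invariance of $\rho$, its measure tends to $1$. As $(\xi,\zeta)$ is in the support of $m$, we can choose $z_n$ in this set whose horizontal coordinates tend to $(\xi,\zeta)$. The horizontal coordinates $(\xi_{n,i},\zeta_{n,i})$ of the image of $z_n$ at time $t_{n,i}$ then tend to $(\xi+h_i,\zeta+sh_i)$.

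\emph{Step 3: resonances.} Fix $i$ and write $P=P_n(\xi_{n,i})$ and $P'=P_n(\zeta_{n,i})$. Then
\begin{equation}\label{eq:theta}
\theta_{n,i}:=\frac{sP}{P'}=s+\frac{s\,w(h_i)+o(1)}{p_n}.
\end{equation}
Apply \eqref{eq:per} in both coordinates. Then replace $G_{n,\zeta_{n,i}}$ by $G_{n,\zeta}$, which costs at most $c/4+o(1)$ by \eqref{eq:lip} and \eqref{eq:h1}. For large $n$ and suitable phases $\phi,\phi'$ we get
\begin{align*}
\frac c2&\le\frac1{MP}\int_0^{MP}F_{n,\xi_{n,i}}\Big(\phi+\frac tP\Big)\,G_{n,\zeta}\Big(\phi'+\frac{st}{P'}\Big)\,dt\\
&\le\frac1P\int_0^P\Big|\frac1M\sum_{k=0}^{M-1}G_{n,\zeta}\Big(\phi'+\frac{st}{P'}+k\theta_{n,i}\Big)\Big|\,dt.
\end{align*}
In the last integral $st/P'$ runs over an interval of length at least $1/2$. The mean of a non-negative $1$-periodic function over such an interval is at most twice its mean over a period. So the Cauchy--Schwarz inequality, Parseval's identity and \eqref{eq:tail} give
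\begin{equation}\label{eq:res}
\sum_{j\in\cJ_n}|\widehat G_{n,\zeta}(j)|^2\,\cK(j\theta_{n,i})\ge\frac{c^2}8-\frac{c^2}{16}=\frac{c^2}{16},
\end{equation}
where
\[\cK(\theta)=\Big(\frac{\sin\pi M\theta}{M\sin\pi\theta}\Big)^2\le\min\big(1,(2M\|\theta\|)^{-2}\big).\]

Let $n$ be large and $j\in\cJ_n$. By \eqref{eq:h2} and \eqref{eq:theta}, the points $j\theta_{n,i}$, $1\le i\le N$, are $\gamma$-separated modulo $1$. At most one of them is at distance less than $\gamma/2$ from $\Z$, so
\[\sum_{i=1}^N\cK(j\theta_{n,i})\le1+\frac N{(M\gamma)^2}\le2.\]
Summing \eqref{eq:res} over $i$ gives $Nc^2/16\le2$, contrary to the choice of $N$.
\end{proof}

\subsection{Bounded partial quotients}
Now let $Tx=x+\alpha$, where for some $c_0>0$
\begin{equation}\label{eq:bt}
|j|\,\|j\alpha\|\ge c_0\qquad(j\neq0).
\end{equation}
We will show that the size of the largest jump visible after renormalization is an invariant. For a roof $f$, $x\in\T$ and $0<\delta\le1$, define a signed Radon measure $\sM^f_{x,\delta}$ on $\R^2$, carried by the lines $\R\times\{j\delta\bar f\}$, $j\in\Z$, by
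\[\sM^f_{x,\delta}\big((\xi,\xi']\times\{j\delta\bar f\}\big)=f(T^jx+\delta\xi')-f(T^jx+\delta\xi).\]
Equivalently, $\sM^f_{x,\delta}$ is the integral against $dDf(\beta)$ of the counting measures on the sets $((\beta-x)/\delta,0)+\Lambda_\delta$, where
\[\Lambda_\delta=\big\{\big((k-j\alpha)/\delta,\;j\delta\bar f\big):j,k\in\Z\big\}.\]
A \emph{tangent measure} of $f$ at $x$ is a vague limit of $\sM^f_{x,\delta_n}$ along some sequence $\delta_n\to0$.

\begin{lm}\label{lm:tangent}
The measures $|\sM^f_{x,\delta}|$ are uniformly bounded on compact sets. Every tangent measure is invariant under a lattice, and its atoms have modulus at most $\Var f$. A tangent measure at one point is a translate of a tangent measure at any other point. If $0\notin\Sigma(f)$, then every tangent measure has an atom.
\end{lm}
\begin{proof}
The lattices $\Lambda_\delta$ have covolume $\bar f$. By \eqref{eq:bt}, their non-zero vectors are bounded away from $0$ uniformly in $\delta$. So a small enough square contains at most one point of each translate of $\Lambda_\delta$, and its $|\sM^f_{x,\delta}|$-measure is at most $\Var f$. This gives both bounds.

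Let $\sM=\lim\sM^f_{x,\delta_n}$. By Mahler's compactness criterion we may assume that $\Lambda_{\delta_n}=U_n\Lambda$, where $\Lambda$ is a lattice and the linear maps $U_n$ tend to the identity. Then $\sM$ is $\Lambda$-invariant. Changing $x$ translates $\sM^f_{x,\delta_n}$ by a vector, which can be reduced modulo $\Lambda_{\delta_n}$ to a bounded one. Along a subsequence these vectors converge, so the new limit is a translate of $\sM$.

For the last assertion, view $(U_n^{-1})_*\sM^f_{x,\delta_n}$ as a measure on the torus $\R^2/\Lambda$. It is the image of $Df$ under a map $\T\to\R^2/\Lambda$. We may assume that the images of the four parts in \eqref{eq:dec} converge weakly, and that the images of each discontinuity point of $f$ converge.

The limit for $\nu^a$ is then purely atomic, of total mass $-S(f)$. The limits for $\nu^\pm$ are positive, of mass $V^\pm(f)$. The limit for $f'\lambda$ has no atoms, because the set of $\beta$ contributing to a given square of side $r$ has Lebesgue measure at most $r\delta_n+r^2/\bar f$. Hence the sum of the atoms of $\sM$ on the torus lies in $-\Sigma(f)$, and so it is non-zero.
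\end{proof}

Let $A(f)$ be the supremum of the moduli of the atoms of all tangent measures of $f$. If $0\notin\Sigma(f)$, then
\begin{equation}\label{eq:A}
0<A(f)<\infty,\qquad A(sf)=sA(f)\quad(s>0),\qquad A(\check f)=A(f).
\end{equation}
Indeed, $\sM^{sf}_{x,\delta}$ is a vertically dilated copy of $s\,\sM^f_{x,\delta}$, and $\sM^{\check f}_{x,\delta}$ is the image of $-\sM^f_{-x-\alpha,\delta}$ under $-\mathrm{Id}$.

Suppose that $f,g$ are roofs with $0\notin\Sigma(f)\cup\Sigma(g)$, and that $\rho$ is a non-product ergodic joining of $T^f$ and $T^g$. By the theorems of Egorov and Lusin, there is a compact set $K$ with $\rho(K)>0$ on which the base points are continuous and the forward empirical measures converge to $\rho$ uniformly.

\begin{lm}\label{lm:match}
Let $\delta_n\to0$, and let $z_n,\tilde z_n\in K$ have base points $(x_n,y_n)$ and $(\tilde x_n,\tilde y_n)$ at distance $O(\delta_n)$. For $t\ge0$ put
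\begin{align*}
a_n(t)&=f^{(j)}(\tilde x_n)-f^{(j)}(x_n),&j&=\lceil t/(\delta_n\bar f)\rceil,\\
b_n(t)&=g^{(k)}(\tilde y_n)-g^{(k)}(y_n),&k&=\lceil t/(\delta_n\bar g)\rceil.
\end{align*}
Along a subsequence, $a_n$ and $b_n$ converge pointwise to functions $a$ and $b$ of locally bounded variation, and $a-b$ is constant off a countable set.
\end{lm}
\begin{proof}
By \eqref{eq:bt}, the first $j$ iterates of the short arc between $x_n$ and $\tilde x_n$ cover each point at most $1+j\|x_n-\tilde x_n\|/c_0$ times. Therefore, with $j$ as in the statement,
\begin{equation}\label{eq:var}
\Var_{[0,t]}a_n\le\big(1+j\|x_n-\tilde x_n\|/c_0\big)\Var f,
\end{equation}
and similarly for $b_n$. By Helly's theorem we may assume that $a_n\to a$, $b_n\to b$ and $\Var_{[0,t]}a_n+\Var_{[0,t]}b_n\to W(t)$ pointwise. We may also assume that the heights of the two coordinates of $\tilde z_n$, minus those of $z_n$, tend to $r_1$ and $r_2$.

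Let $t>0$ be a continuity point of $W$, and put $a^*=a(t)-r_1$ and $b^*=b(t)-r_2$. Let $0<\gamma<t$ and $\tau\in[t/\delta_n,(t+\gamma)/\delta_n]$. Take test functions $F,G$. As in Remark~\ref{uw:test}, we compare term by term the values
\[(F\otimes G)\big((T^f_{\tau+a^*}\times T^g_{\tau+b^*})\tilde z_n\big)\quad\text{and}\quad(F\otimes G)\big((T^f_\tau\times T^g_\tau)z_n\big).\]
Since $f^{(j)}/j\to\bar f$ uniformly, the indices $j$ contributing to the first factor satisfy $j\delta_n\bar f\in[t-\gamma,t+2\gamma]$ for large $n$. For these indices, the first arguments of $F$ differ by $o(1)$ and the second arguments differ by $a(t)-a_n(j\delta_n\bar f)+o(1)$. The same holds for $G$. Hence the two values differ by at most
\[C\big(W(t+2\gamma)-W(t-\gamma)\big)+o(1),\]
uniformly in $\tau$, where $C$ depends only on $F$ and $G$.

Average over $\tau$, let $n\to\infty$ using the choice of $K$, and then let $\gamma\to0$. We obtain $(T^f_{a^*}\times T^g_{b^*})_*\rho=\rho$. By Lemmas~\ref{lm:wm} and~\ref{lm:sep}, $a^*=b^*$. That is, $a(t)-b(t)=r_1-r_2$.
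\end{proof}

\begin{pr}\label{pr:bt}
Assume \eqref{eq:bt} and $0\notin\Sigma(f)\cup\Sigma(g)$. If $T^f$ and $T^g$ are not disjoint, then $A(f)=A(g)$.
\end{pr}
\begin{proof}
Let $\rho$ and $K$ be as above.

\emph{Step 1: a Lipschitz bound.} We claim that there is $C\geq1$ such that
\begin{equation}\label{eq:bilip}
C^{-1}\|x-\tilde x\|\le\|y-\tilde y\|\le C\|x-\tilde x\|
\end{equation}
whenever $(x,y)$ and $(\tilde x,\tilde y)$ are sufficiently close base points of elements of $K$. If not, then up to symmetry there are $z_n,\tilde z_n\in K$ with $\tilde y_n=y_n+\delta_n$, $0<\delta_n\to0$ and $\|x_n-\tilde x_n\|=o(\delta_n)$. Lemma~\ref{lm:match} gives $a'=b'$ almost everywhere, so by \eqref{eq:var}
\begin{equation}\label{eq:small}
\Big|\int_0^tb'\Big|\le\Var f\qquad\text{for all }t>0.
\end{equation}

On the other hand, $b_n(t\bar g)=\int N_{n,t}\,dDg$, where
\[N_{n,t}=\sum_{0\le j<t/\delta_n}\mathbf 1_{T^j(y_n,\tilde y_n]}.\]
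The ratios of consecutive denominators of $\alpha$ are bounded. So there are arbitrarily large $L$ such that, along a subsequence, suitable denominators $q_{k_n}$ satisfy $q_{k_n}\delta_n\to L+1$. For $t<L$ and large $n$, the Denjoy--Koksma inequality gives $N_{n,t}\le q_{k_n}\delta_n+2\le L+4$. By Lemma~\ref{lm:profile},
\[\Big|\int_0^{L\bar g}b'\Big|\ge L\dist(0,\Sigma(g))-4\Var g.\]
For large $L$ this contradicts \eqref{eq:small}.

\emph{Step 2: matching the atoms.} Take a compact subset of $K$ of positive measure whose base points lie in a small square. By \eqref{eq:bilip}, these base points form the graph of a bi-Lipschitz map $\psi$ on a compact set $E\subset\T$. Since $\rho$ projects to $\mu^f$, we have $\lambda(E)>0$. Choose a density point $x\in E$ at which $\psi$ has a derivative $\kappa$. By \eqref{eq:bilip}, $\kappa\neq0$.

Let $\sM=\lim\sM^f_{x,\delta_n}$ be any tangent measure of $f$ at $x$. We may assume that $\sM^g_{\psi(x),\delta_n}\to\sM'$, and that the total variation measures of both sequences converge vaguely, to $\mathsf V$ and $\mathsf V'$. Consider a rectangle
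\[\Pi=[\xi_1,\xi_2]\times[t_1,t_2],\qquad t_1>0,\]
and its image $\Pi'$ under $(\xi,t)\mapsto(\kappa\xi,t)$. Assume that $\mathsf V(\partial\Pi)=\mathsf V'(\partial\Pi')=0$; this holds when the $\xi_i$ and $t_i$ avoid a countable set.

Since $x$ is a density point, there are $x_n=x+\delta_n(\xi_1+o(1))$ and $\tilde x_n=x+\delta_n(\xi_2+o(1))$ in $E$. Their images under $\psi$ are $\psi(x)+\delta_n(\kappa\xi_i+o(1))$, $i=1,2$. Apply Lemma~\ref{lm:match} to corresponding points of $K$. We have
\[a(t_2)-a(t_1)=\sM(\Pi),\qquad b(t_2)-b(t_1)=\operatorname{sgn}(\kappa)\,\sM'(\Pi').\]
Thus $|\sM(\Pi)|=|\sM'(\Pi')|$, provided that $t_1,t_2$ avoid a further countable set depending on $\xi_1,\xi_2$. Shrinking such rectangles to a point, we find that
\[|\sM(\{(\xi,t)\})|=|\sM'(\{(\kappa\xi,t)\})|\le A(g)\qquad\text{for all }\xi\in\R,\ t>0.\]
By Lemma~\ref{lm:tangent}, the mass of any atom of any tangent measure of $f$ occurs on the left for some such $\sM$. Hence $A(f)\le A(g)$, and the opposite inequality follows by symmetry.
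\end{proof}

\subsection{The main theorem}

\begin{tw}\label{tw:main}
Let $T$ be any irrational rotation and let $f$ be a roof with $0\notin\Sigma(f)$. Then the flows $T^f\circ s$, $s\in\R\setminus\{0\}$, are pairwise disjoint. In particular, this holds for every von Neumann flow.
\end{tw}
\begin{proof}
Rescaling two flows by the same factor does not change their joinings. So it suffices to show that $T^f$ is disjoint from $T^f\circ s$ for $s\neq0,1$. For $s=-1$ this is Theorem~\ref{tw:two}, and for unbounded partial quotients it is Proposition~\ref{pr:towers}.

Suppose that the partial quotients are bounded and $|s|\neq1$. By Remark~\ref{uw:resc}, $T^f\circ s$ is isomorphic to $T^g$ with $g=f/s$ or $g=\check f/|s|$. Then $0\notin\Sigma(g)$, and \eqref{eq:A} gives $A(g)=A(f)/|s|\neq A(f)$. Proposition~\ref{pr:bt} completes the proof.
\end{proof}

\begin{wn}
Under the assumptions of Theorem~\ref{tw:main}, the automorphisms $T^f_t$, $t\neq0$, are pairwise disjoint.
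\end{wn}
\begin{proof}
Let $\rho$ be a joining of $T^f_a$ and $T^f_b$, where $a,b$ are distinct and non-zero. Then $\int_0^1(T^f_{at}\times T^f_{bt})_*\rho\,dt$ is a joining of $T^f\circ a$ and $T^f\circ b$, so it is the product measure. By Lemma~\ref{lm:wm}, the product measure is ergodic for $T^f_a\times T^f_b$, hence extremal. So almost all the measures in the integral are equal to it, and then so is $\rho$.
\end{proof}

\section{Special flows over interval exchange transformations}\label{sec:iet}

\begin{tw}
For every irreducible permutation and almost every length vector, the corresponding IET $T$ has the following property. For every roof $f$ with $0\notin\Sigma(f)$, the flows $T^f\circ s$, $s\neq0$, are pairwise disjoint.
\end{tw}
\begin{proof}
Almost every such $T$ is ergodic \cite{Ma,Ve82}. By \cite[Theorem~1.4]{Ve84}, almost every $T$ also admits, for each $\vep>0$, an interval $J$ and an integer $q\geq1$ such that $J,\dots,T^{q-1}J$ are disjoint intervals on which $T$ is a translation, and
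\[q\lambda(J)>1-\vep,\qquad\lambda(J\cap T^qJ)>(1-\vep)\lambda(J).\]
An ergodic IET has no periodic points, and each of its powers has only finitely many displacements. So the displacement of $T^q$ on $J$ is non-zero, and $q\to\infty$ as $\vep\to0$. Thus $T$ has rigid towers, and Proposition~\ref{pr:towers} applies.
\end{proof}

In contrast with the case of rotations, some IETs have to be excluded.

\begin{pr}
There are a uniquely ergodic IET $T$ and a piecewise linear roof $f$ of slope $1$, so that $\Sigma(f)=\{1\}$, such that $T^f$ is reversible.
\end{pr}
\begin{proof}
Let $a$ be the real root of $a+a^2+a^3=1$, and cut $\T$ into three arcs of lengths $a,a^2,a^3$. Let $I_1$ exchange the two halves of each arc by translations, and let $I_2x=x+\frac12$. Then $T=I_2I_1$ is the Arnoux--Yoccoz transformation, which is uniquely ergodic \cite{AY,Ar}.

On each of the six half-arcs $[\beta,\beta')$ put $f(x)=1+x-\beta$. Then $f\circ I_1=f$, so
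\[\Theta(x,r)=(I_1x,\,f(x)-r)\]
is a measure-preserving involution of $\T\times\R$. The map $T_{-f}\Theta(x,r)=(I_2x,-r)$ is an involution too. Hence $\Theta T_{-f}\Theta=(T_{-f})^{-1}$, and $\Theta$ descends to an involution of $X^f$, defined almost everywhere. It reverses the vertical direction, so it conjugates $T^f_t$ to $T^f_{-t}$.
\end{proof}

\begin{problem}
Our results do not determine the exceptional set of IETs. Which ergodic IETs admit a piecewise absolutely continuous roof with $S(f)\neq0$ whose special flow is not disjoint from its inverse?
\end{problem}

\begin{thebibliography}{99}
\bibitem{Ar} P.~Arnoux, \emph{Un exemple de semi-conjugaison entre un \'echange d'intervalles et une translation sur le tore}, Bull. Soc. Math. France \textbf{116} (1988), 489--500.

\bibitem{AY} P.~Arnoux, J.-C.~Yoccoz, \emph{Construction de diff\'eomorphismes pseudo-Anosov}, C. R. Acad. Sci. Paris \textbf{292} (1981), 75--78.

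\bibitem{BF} P.~Berk, K.~Fr\k{a}czek, \emph{On special flows over IETs that are not isomorphic to their inverses}, arXiv:1405.7844.

\bibitem{BFR} P.~Berk, K.~Fr\k{a}czek, T.~de la Rue, \emph{On typicality of translation flows which are disjoint with their inverse}, arXiv:1703.09111.

\bibitem{BK} P.~Berk, A.~Kanigowski, \emph{Spectral disjointness of rescalings of some surface flows}, arXiv:1901.04724.

\bibitem{DK} C.~Dong, A.~Kanigowski, \emph{Rigidity of a class of smooth singular flows on $\T^2$}, arXiv:1811.00184.

\bibitem{FKL} K.~Fr\k{a}czek, J.~Ku\l aga, M.~Lema\'nczyk, \emph{Non-reversibility and self-joinings of higher orders for ergodic flows}, arXiv:1206.3053.

\bibitem{FL06} K.~Fr\k{a}czek, M.~Lema\'nczyk, \emph{On mild mixing of special flows over irrational rotations under piecewise smooth functions}, arXiv:math/0601430.

\bibitem{FL09} K.~Fr\k{a}czek, M.~Lema\'nczyk, \emph{On the self-similarity problem for ergodic flows}, Proc. London Math. Soc. \textbf{99} (2009), 658--696.

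\bibitem{Fu} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{ILM} A.~Iwanik, M.~Lema\'nczyk, C.~Mauduit, \emph{Piecewise absolutely continuous cocycles over irrational rotations}, J. London Math. Soc. \textbf{59} (1999), 171--187.

\bibitem{KLU} A.~Kanigowski, M.~Lema\'nczyk, C.~Ulcigrai, \emph{On disjointness properties of some parabolic flows}, arXiv:1810.11576.

\bibitem{KS} A.~Kanigowski, A.V.~Solomko, \emph{On isomorphism problem for von Neumann flows with one discontinuity}, arXiv:1610.02712.

\bibitem{LW} M.~Lema\'nczyk, M.~Wysoki\'nska, \emph{On analytic flows on the torus which are disjoint from systems of probabilistic origin}, Fund. Math. \textbf{195} (2007), 97--124.

\bibitem{Ma} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982), 169--200.

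\bibitem{Ra} M.~Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of Math. \textbf{118} (1983), 277--313.

\bibitem{Ry} V.V.~Ryzhikov, \emph{Partial multiple mixing on subsequences may distinguish between automorphisms $T$ and $T^{-1}$}, Math. Notes \textbf{74} (2003).

\bibitem{Ve82} W.A.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\bibitem{Ve84} W.A.~Veech, \emph{The metric theory of interval exchange transformations I. Generic spectral properties}, Amer. J. Math. \textbf{106} (1984), 1331--1359.

\bibitem{Vo} D.~Voln\'y, \emph{BV coboundaries over irrational rotations}, Studia Math. \textbf{126} (1997), 253--271.

\bibitem{Zy} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}
\end{document}
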